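\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\e{{\rm e}}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\V{{\mathsf V}}
\def\U{{\mathsf U}}
\def\E{{\mathsf E}}
\def\M{{\mathsf M}}
\def\LL{{\mathsf L}}
\def\La{{\mathsf \Lambda}}
\def\S{{\mathbf S}}
\def\T{{\mathbf T}}
\def\CC{{\mathbf C}}
\def\Qt{{\mathbf{Qt}}}
\def\I{{\mathcal I}}
\def\one{{\mathbf 1}}
\def\sh{{\mathsf{sh}}}
\def\size{{\mathrm{size}}}
\def\tops{{\mathrm{tops}}}
\def\l{\langle}
\def\r{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[The quartile operator on the critical line]{Logarithmic bounds for the quartile operator on the critical line}
\author{Claude}
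\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quartile operator, a Walsh model for the bilinear Hilbert transform, is known to map $L^{p_1}(\R)\times L^{p_2}(\R)$ into $L^{\frac23,\infty}(\R)$ when $p_1,p_2>1$ and $\frac1{p_1}+\frac1{p_2}=\frac32$. The known bounds grow like a power of $q=\max\{p_1',p_2'\}$. We show that the norm is $(\log q)^{2+o(1)}$: up to constants, it lies between $(\log q)^2$ and $(\log q)^2(\log\log q)^4$. We also find all finite Lebesgue exponents for which the operator is of weak or of strong type. In particular, the strong $L^{\frac23}$ bound and the weak bound on $L^1\times L^2$ both fail. The main tool is an entropy estimate for the number of scales at which the large Walsh frequencies of an integrable function can merge.
\end{abstract}
\maketitle

\section{Walsh wave packets and the quartile operator}

\subsection{Tiles and quartiles}
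For $x=\sum_m x_m2^{-m}\ge0$ with binary digits $x_m$, let $r_m(x)=(-1)^{x_m}$. The Walsh function of index $n=\sum_{m\geq0}\eps_m2^m$, $\eps_m\in\{0,1\}$, is $W_n=\one_{[0,1)}\prod_m r_{m+1}^{\eps_m}$. A \emph{tile} is a dyadic rectangle $t=I_t\times\omega_t\subset\R\times\R_+$ of area one. Its character and its wave packet are
\[
\chi_t(x)=W_{|I_t|\inf\omega_t}\Big(\frac{x-\inf I_t}{|I_t|}\Big),\qquad w_t=|I_t|^{-\frac12}\chi_t .
\]
Disjoint tiles have orthogonal wave packets. A \emph{quartile} is a dyadic rectangle $s=I_s\times\omega_s$ of area four. Cutting $\omega_s$ into quarters gives tiles $s_1,\dots,s_4$, listed by increasing frequency. Cutting $I_s$ into quarters gives tiles $s^1,\dots,s^4$. We write $\Qt$ for the set of quartiles, and $\Qt_1$ for the set of those with $|I_s|$ a power of $4$.

\subsection{The quartile operator}
Thiele \cite{Th1} introduced the operator
\begin{equation}\label{defV}
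\V_\Qt(f,g)=\sum_{s\in\Qt}|I_s|^{-\frac12}\l f,w_{s_1}\r\l g,w_{s_2}\r w_{s_3}
\end{equation}
to model the bilinear Hilbert transform. For compactly supported dyadic step functions the series converges absolutely at every point. By a \emph{model sum} $\V$ we mean a finite subsum of \eqref{defV} whose terms have been multiplied by arbitrary coefficients of modulus at most one. Bounds that are uniform over model sums pass to $\V_\Qt$ by Fatou's lemma and density.

Throughout, $\frac1{p_3}=\frac1{p_1}+\frac1{p_2}$. As with the bilinear Hilbert transform \cite{LT1,LT2}, one has \cite{Th1,Th2}
\begin{equation}\label{thiele}
\V_\Qt:L^{p_1}(\R)\times L^{p_2}(\R)\to L^{p_3}(\R),\qquad 1<p_1,p_2<\infty,\quad p_3>\tfrac23 .
\end{equation}
This article concerns the \emph{critical line} $p_3=\frac23$ and its corners $L^1\times L^2$ and $L^2\times L^1$.

\subsection{Previous results}
The main theorem of Demeter and Di Plinio \cite[Theorem 2]{DD} is the estimate
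\begin{equation}\label{DDmain}
\|\V_\Qt(f,g)\|_{\frac23,\infty}\lesssim p_1'\,\|f\|_{p_1}|F|^{\frac1{p_2}},\qquad |g|\le\one_F,
\end{equation}
on the open critical line. At the corner they proved, for the decreasing rearrangement,
\begin{equation}\label{DDcorner}
\V_\Qt(f,g)^*(t)\lesssim t^{-\frac32}\|f\|_1\|g\|_2\log\Big(\e+\frac t{\|f\|_1}\Big),\qquad \|f\|_\infty\le1 ,
\end{equation}
improving in the Walsh case on Bilyk and Grafakos \cite{BG}. They conjectured that \eqref{DDmain} extends to general $g\in L^{p_2}$, and left open whether the strong $L^{\frac23}$ bound holds.

Di Plinio \cite[Remark 2.5]{DP} recently deduced the conjecture from \eqref{DDmain} by interpolation. Following the constants in his argument gives the bound $O(q^{5/2})$, where $q=\max\{p_1',p_2'\}$. The weak $L^{\frac23}$ bound for the bilinear Hilbert transform is due to Di Plinio \cite{DP} and Hu \cite{Hu}, after earlier work in \cite{DT}. For Fourier multipliers, \cite[Remark 2.4]{DP} asks whether the logarithms at the corner are necessary. The recent preprints \cite{FR1,FR2,AG2} obtain strong bounds for the bilinear Hilbert transform for all $p_3>\frac12$. In \cite{AG2}, Alves and Grafakos give constants polynomial in $q$ and show that restricted weak type fails if $p_1$ or $p_2$ equals $1$; see also \cite{AG1}.

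For model sums with suitably chosen signs, it has long been known that no bound holds with $p_3<\frac23$, see \cite{Lac}. That example does not apply to $\V_\Qt$, whose coefficients all equal one.

\section{Main results}
Implied constants are absolute unless a subscript indicates otherwise. Set
\[
\LL(q)=\big(\log(\e+q)\big)^2\big(\log\log(\e^\e+q)\big)^4 .
\]
Our first theorem replaces the polynomial growth in \eqref{DDmain} and \cite{DP} by a power of a logarithm, and identifies the power.

\begin{theorem}\label{thm1}
Let $p_1,p_2>1$, $\frac1{p_1}+\frac1{p_2}=\frac32$ and $q=\max\{p_1',p_2'\}$. Then
\[
(\log q)^2\lesssim\|\V_\Qt\|_{L^{p_1}\times L^{p_2}\to L^{\frac23,\infty}}\lesssim\LL(q).
\]
The upper bound holds uniformly for all model sums.
\end{theorem}

The upper bound comes from an estimate at the corner.

\begin{theorem}\label{thm2}
Let $\V$ be a model sum, $f\in L^1\cap L^2$ and $g\in L^2$. For all $t>0$,
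\[
\V(f,g)^*(t)+\V(g,f)^*(t)\lesssim\frac{\|f\|_1\|g\|_2}{t^{\frac32}}\,
\LL\bigg(\log\Big(\e+\frac{\|f\|_2}{\|f\|_1}\min\Big\{t^{\frac12},\frac{\|g\|_1}{\|g\|_2}\Big\}\Big)\bigg).
\]
\end{theorem}

The third theorem answers the strong type question of \cite{DD} in the negative. It also shows that the results of \cite{FR1,FR2,AG2} below $\frac23$ have no analogue for $\V_\Qt$.

\begin{theorem}\label{thm3}
Let $1\le p_1,p_2<\infty$. Then $\V_\Qt$ maps $L^{p_1}\times L^{p_2}$ into $L^{p_3,\infty}$ if and only if $p_1,p_2>1$ and $p_3\ge\frac23$. It maps into $L^{p_3}$ if and only if $p_1,p_2>1$ and $p_3>\frac23$.
\end{theorem}

The theorems follow from two propositions, proved in Sections \ref{secupper} and \ref{seclower}. Write $\l f\r_I$ for the average of $f$ on $I$. For a tile $t$ let $\hat f(t)=\l f\chi_t\r_{I_t}$, and define the symmetric form
\[
\La_\S(f,g,h)=\sum_{s\in\S}\ \sum_{\{a,b,c\}=\{1,2,3\}}|I_s|\,\big|\hat f(s_a)\hat g(s_b)\hat h(s_c)\big| .
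\]

\begin{proposition}\label{propupper}
Let $\S\subset\Qt_1$ be finite, and let $f,g\in L^2$ with $\|f\|_1=\|g\|_2=1$. There is a set $E$ with $|E|\le\frac12$ such that, for all $h\in L^2$ vanishing on $E$,
\[
\La_\S(f,g,h)\lesssim\LL\big(\log(\e+\|f\|_2\min\{1,\|g\|_1\})\big)\,\|h\|_2 .
\]
\end{proposition}

\begin{proposition}\label{proplower}
There are constants $c>0$, $C>1$ for which the following hold, with $f,g$ dyadic step functions supported in $[0,1)$.

\textup{(a)} For each integer $\kappa\ge2$ there are $f,g$ with $\|f\|_1\le1$, $\|f\|_\infty\le2^{C^\kappa}$, $\|g\|_\infty\le1$ and
\[
|\{|\V_\Qt(f,g)|\ge c\kappa^2\}|\ge c .
\]
The same statement holds with $\V_\Qt(g,f)$ in place of $\V_\Qt(f,g)$.

\textup{(b)} For each integer $D\geq1$ there are $f,g$ with $\|f\|_p=2^{-D/p}$ and $\|g\|_p\lesssim_pD^{\frac12}2^{-D/p}$ for $1\le p<\infty$, and
\[
|\{|\V_\Qt(f,g)|\ge2^{-3i/2}\}|\ge2^{i-D-2},\qquad 1\le i\le D .
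\]
\end{proposition}

\begin{proof}[Proof that Proposition \ref{propupper} implies Theorem \ref{thm2}]
The estimate is invariant under dyadic dilations. After separating even and odd scales, we may assume that $\V$ involves only a finite set $\S\subset\Qt_1$, that $1\le t<4$, and that $\|f\|_1=\|g\|_2=1$. Take a set $G$ of measure $t$ on which $|\V(f,g)|\ge\V(f,g)^*(t)$. For a suitable $h$ with $|h|=\one_{G\setminus E}$,
\[
\tfrac12\V(f,g)^*(t)\le|\l\V(f,g),h\r|\le\La_\S(f,g,h).
\]
Since $\La_\S$ is symmetric, the same argument applies to $\V(g,f)$.
\end{proof}

\begin{proof}[Proof that Theorem \ref{thm2} and Proposition \ref{proplower} imply Theorem \ref{thm1}]
Both ingredients are symmetric, so we assume $q=p_1'\ge4$. Let $X=\|f\|_1\|g\|_2$ and $Y=\|f\|_2\|g\|_1$. For $x\geq1$ and $0<\theta\le1$ we have $\LL(\log(\e+x))\lesssim\LL(1/\theta)x^\theta$. We apply Theorem \ref{thm2}, exchanging the roles of $f$ and $g$ if $Y<X$, and get
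\begin{equation}\label{XY}
\|\V(f,g)\|_{\frac23,\infty}\lesssim\LL(1/\theta)\,X^{1-\theta}Y^\theta,\qquad0<\theta\le\tfrac34 .
\end{equation}

We now interpolate as in \cite[Lemma 2.3]{DP}, using long blocks to avoid losing a power of $q$. Let $T=2^q$. Split $f=\sum_{i\in\Z}f_i$, where $f_i$ corresponds to the part of $f^*$ on $[T^i,T^{i+1})$, and let $a_i$ be the $L^{p_1}$ norm of $f^*$ on $[T^{i-1},T^{i+1})$. Define $g_j$ and $b_j$ likewise, with $p_2$. Then $\|f_i\|_\infty\le2a_iT^{-i/p_1}$ and $\|g_j\|_\infty\le2b_jT^{-j/p_2}$. By H\"older's inequality,
\[
\|f_i\|_1\lesssim a_i2^i,\quad\|f_i\|_2\lesssim a_i2^iT^{-\frac i2},\quad
\|g_j\|_2\lesssim b_j2^{-j},\quad\|g_j\|_1\lesssim b_j2^{-j}T^{\frac{j+1}2}.
\]
Use \eqref{XY} with $\theta=1/q$ if $j\ge i$, and with $\theta=3/q$ if $j<i$. This gives
\[
\|\V(f_i,g_j)\|_{\frac23,\infty}\lesssim\LL(q)\,2^{-|i-j|/2}a_ib_j .
\]
By \cite{STW}, $\|\sum F_m\|_{2/3,\infty}^{2/3}\le4\sum\|F_m\|_{2/3,\infty}^{2/3}$. Hence H\"older's inequality with exponents $\frac{3p_1}2,\frac{3p_2}2$ yields
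\[
\|\V(f,g)\|_{\frac23,\infty}\lesssim\LL(q)\Big(\sum_{i,j}2^{-|i-j|/3}(a_ib_j)^{\frac23}\Big)^{\frac32}\lesssim\LL(q)\|f\|_{p_1}\|g\|_{p_2}.
\]

For the lower bound with $q$ large, take $\kappa=\lfloor\log q/\log C\rfloor$ in Proposition \ref{proplower}(a). Then $\|f\|_{p_1}\le2$ and $\|g\|_{p_2}\le1$. For bounded $q$, use $\V_\Qt(W_0,W_1)=W_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The conditions are sufficient by \eqref{thiele} and Theorem \ref{thm1}. Proposition \ref{proplower}(a) excludes weak type if $p_1=1$ or $p_2=1$. For the functions in part (b),
\[
\|f\|_{p_1}\|g\|_{p_2}\lesssim_{p_2}D^{\frac12}2^{-\frac D{p_3}},\quad
\|\V_\Qt(f,g)\|_{p_3,\infty}\gtrsim2^{-\frac{3D}2},\quad
\|\V_\Qt(f,g)\|_{\frac23}\gtrsim D^{\frac32}2^{-\frac{3D}2}.
\]
Letting $D\to\infty$ excludes weak type for $p_3<\frac23$ and strong type for $p_3=\frac23$.
\end{proof}

\begin{remark}
If $\|f\|_\infty\le1$, then $\|f\|_2^2\le\|f\|_1$. So Theorem \ref{thm2} replaces the factor $\log x$ in \eqref{DDcorner}, where $x=\e+t/\|f\|_1$, by $(\log\log x)^{2+o(1)}$ as $x\to\infty$. By Proposition \ref{proplower}(a), the exponent $2$ cannot be lowered.
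\end{remark}

\section{Projections and energy in the Walsh phase plane}\label{secplane}
In Sections \ref{secplane}--\ref{secupper}, all time and frequency intervals are dyadic with length a power of $4$, so that an interval has four children. Collections of quartiles are finite subsets of $\Qt_1$. The \emph{level} $k(I)$ is defined by $|I|=4^{-k(I)}$, and $k(s)=k(I_s)$. We write $\E_k$ for averaging over the intervals of level $k$, and $\M f=\sup_k\E_k|f|$. For background we refer to \cite{Th1,DD}.

\subsection{Restriction and merging}
If $I\subset I_t$, let $t_I$ be the tile over $I$ whose frequency interval contains $\omega_t$. By the definition of the Walsh functions,
\begin{equation}\label{restr}
\chi_t\one_I=\pm\chi_{t_I}.
\end{equation}
The characters of the tiles over a given interval form a group under multiplication, and $\chi_t\mapsto\chi_{t_I}$ is a homomorphism. By \eqref{restr}, the packets $w_{s_j}$ and the packets $w_{s^j}$ of a quartile span the same space.

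For a frequency interval $\zeta$ of length $4^j$, let $f_\zeta=\sum_{k(I)=j}\hat f(I\times\zeta)\chi_{I\times\zeta}$. Then $\hat f_\zeta(t)=\hat f(t)$ whenever $\omega_t\subset\zeta$, and
\begin{equation}\label{fzeta}
|f_\zeta|\le\E_j|f|,\qquad\sum_{|\zeta|=4^j}\int_I|f_\zeta|^2=\int_I|f|^2\quad\text{if }k(I)\le j .
\end{equation}

Two rectangles with disjoint frequency intervals \emph{merge at level $k$} if the smallest interval containing both frequency intervals has length $4^{k+1}$. Shrinking the frequency intervals does not change $k$. If two tiles $t,t'$ over the same interval merge at level $k$, then \eqref{restr} gives
\begin{equation}\label{merge}
\E_{k+1}(\chi_t\chi_{t'})=\chi_t\chi_{t'},\qquad\E_k(\chi_t\chi_{t'})=0 .
\end{equation}
For $J\subset\Z$, a family of rectangles is \emph{$J$-separated} if their frequency intervals are pairwise disjoint and no two of them merge at a level in $J$.

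\subsection{Phase space projections}
For rectangles, $s\ll s'$ means $I_s\subset I_{s'}$ and $\omega_s\supset\omega_{s'}$; we say that $s$ is \emph{below} $s'$. Two quartiles intersect exactly when they are comparable. A collection $\S$ is \emph{convex} if it contains every quartile lying between two of its members. Intersections of convex collections are convex. The \emph{shadow} $\sh(\S)$ is the union of the members of $\S$.

\begin{lemma}\label{proj}
If $\S$ is convex, there are pairwise disjoint tiles of the form $s_j$, $s\in\S$, whose packets span a space containing every $w_{s_j}$, $s\in\S$.
\end{lemma}
\begin{proof}
We use induction, removing a minimal $s$ to get a convex collection $\S'$. If $s_j$ meets $\sh(\S')$, then by convexity $s_j=\sigma^i$ for some $\sigma\in\S'$ and some $i$, so $w_{s_j}$ is already in the span. We add the remaining tiles $s_j$ to the family.
\end{proof}

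The next lemma lets us add up the energies of many projections pointwise.

\begin{lemma}\label{measure}
Let $g,h\in L^2$ and $k_-<k_+$. There is a positive measure $\nu$ on $\R\times\R_+$, of mass $\|g\|_2^2+\|h\|_2^2$, such that every tile $t$ with level in $[k_-,k_+]$ satisfies
\[
\nu(t)=e(t):=|\l g,w_t\r|^2+|\l h,w_t\r|^2 .
\]
\end{lemma}
\begin{proof}
For a quartile put $e(s)=\sum_je(s_j)=\sum_je(s^j)$. A cell $I\times\omega$ with $|I|=4^{-k_+}$ and $|\omega|=4^{k_-}$ lies in one tile $t(k)$ of each level $k_-\le k\le k_+$, and in one quartile $s(k)$ of each level $k_-\le k<k_+$. Cells correspond bijectively to sequences in which $t(k)$ is one of the $s(k)_j$ and $t(k+1)$ is one of the $s(k)^j$. Give the cell the mass $\prod_ke(t(k))/\prod_ke(s(k))$, or zero if the denominator vanishes. Fixing $t(k)$ and summing out the other tiles, starting from the two ends, leaves $e(t(k))$.
\end{proof}

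\section{Sizes, tree estimates and counting lemmas}

\subsection{Trees and forests}
The estimates of this subsection are standard; compare \cite[Section 4]{DD}. Put
\[
|f|_s=\Big(\sum_{j=1}^4|\hat f(s_j)|^2\Big)^{\frac12},\qquad\size_f(\S)=\max_{s\in\S}|f|_s .
\]
Then $|f|_s\le2\l|f|\r_{I_s}$ and $|f|_s^2\le\l|f|^2\r_{I_s}$. A \emph{tree} is a convex collection with a greatest element, whose time interval we call $I_\T$.

\begin{lemma}\label{tree}
For a tree $\T$,
\[
\La_\T(f,g,h)\lesssim\size_f(\T)\min\big\{\|g\|_2\|h\|_2,\ |I_\T|\,\size_g(\T)\,\size_h(\T)\big\}.
\]
\end{lemma}
\begin{proof}
Fix a tile $t$ over $I_\T$ inside the greatest element. The children of the intervals $I_s$, $s\in\T$, that are not themselves of this form partition $I_\T$. Let $F,G,H$ be the conditional expectations of $f\chi_t,g\chi_t,h\chi_t$ on this partition. By \eqref{restr}, $\|F\|_\infty\le2\,\size_f(\T)$, and similarly for $G$ and $H$. For $s\in\T$ and $I=I_s$, one of the tiles $s_j$ is $t_I$, and $\hat f(t_I)=\pm\l F\r_I$. The other three coefficients have $\ell^2$ norm $\Delta_IF=\l|\E_{k(I)+1}F-\l F\r_I|^2\r_I^{1/2}$. Hence
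\[
\La_\T\lesssim\sum_I|I|\Big(\|F\|_\infty\Delta_IG\,\Delta_IH+\Delta_IF\,|\l G\r_I|\,\Delta_IH+\Delta_IF\,\Delta_IG\,|\l H\r_I|\Big).
\]
By Cauchy--Schwarz and the Carleson embedding theorem, this is $O(\|F\|_\infty\|G\|_2\|H\|_2)$.
\end{proof}

Suppose that each member of a convex $\S$ is below exactly one maximal element. Then $\S$ is a union of trees with disjoint shadows. Let $\nu$ be as in Lemma \ref{measure}, for a range containing the levels of $\S$. Applying Lemmas \ref{proj} and \ref{tree} to each tree gives
\begin{equation}\label{forest}
\La_\S(f,g,h)\lesssim\size_f(\S)\,\nu(\sh(\S)).
\end{equation}

Let $\tops(\S)$ be the infimum of $\sum_i|I_i|$ over finite covers of $\S$ by sets of the form $\{s:I_s\subset I_i,\ \xi_i\in\omega_s\}$. The \emph{size decomposition} of a convex $\S$ with respect to $f$ consists of the convex classes
\[
\big\{s\in\S:\ \lambda/2<\max\{|f|_{s'}:s\ll s'\in\S\}\le\lambda\big\},\qquad\lambda\in2^\Z .
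\]
The class $\lambda$ has $\size_f\le\lambda$. Its maximal elements are disjoint, so by Bessel's inequality it has $\tops\le4\lambda^{-2}\|f\|_2^2$.

\begin{lemma}\label{topslemma}
For convex $\S$,
\[
\La_\S(f,g,h)\lesssim\min\big\{\size_f(\S)\,\tops(\S),\ \|f\|_2\,\tops(\S)^{\frac12}\big\}\,\size_g(\S)\,\size_h(\S).
\]
\end{lemma}
\begin{proof}
Assign each quartile to the first covering set containing it. The quartiles assigned to the $i$-th set form trees with disjoint top intervals inside $I_i$, and Lemma \ref{tree} gives the first bound. For the second, apply the first to the size decomposition for $f$, and sum $\lambda\min\{\lambda^{-2}\|f\|_2^2,\tops(\S)\}$ over $\lambda$.
\end{proof}

\subsection{Counting lemmas}
If $c(I)\ge0$ and $\sum_{I\subset I_0}c(I)|I|\le A|I_0|$ for all $I_0$, we say that $c$ is \emph{$A$-Carleson}. The $m$-th power of $\sum_{I\subset I_0}c(I)\one_I$ then has average at most $m!A^m$ on $I_0$. This gives the John--Nirenberg inequality
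\begin{equation}\label{JN}
\Big\l\exp\Big(\frac1{2A}\sum_{I\subset I_0}c(I)\one_I\Big)\Big\r_{I_0}\le2 .
\end{equation}
We also need a version with an error term.

\begin{lemma}\label{overflow}
Let $N=\sum\one_I$ be the counting function of a finite family of intervals, with repetitions allowed. Let $b\ge0$, and suppose that each member $I_0$ satisfies $\sum_{I\subset I_0}|I|\le B|I_0|+\int_{I_0}b$. Then, for integers $m\geq0$,
\[
\int(N-4Bm)_+\le4^{-m}\int N+2\int b .
\]
\end{lemma}
\begin{proof}
Call the left side $a_m$, and let $\Omega_m=\{N>4Bm\}$. This set is the disjoint union of the maximal members that lie in more than $4Bm$ members. Each of them lies strictly inside at most $4Bm$ members, so $a_m\le B|\Omega_m|+\int b$. Also $4B|\Omega_m|\le a_{m-1}$. Now iterate.
\end{proof}

Let $F$ be real, and let $F_i$ be its conditional expectations along a filtration. The function $(1+|z|)\log(1+|z|)-|z|$ has second derivative $(1+|z|)^{-1}$. Taylor's formula and Jensen's inequality therefore give
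\begin{equation}\label{entropy}
\sum_i\int\frac{(F_{i+1}-F_i)^2}{1+|F_i|+|F_{i+1}|}\le2\int|F|\log(1+|F|).
\end{equation}
The next lemma is a multiscale relative of Chang's theorem on large spectra \cite{Ch}, and uses entropy as in \cite{IMR}. A related refinement along a dyadic tree appears in \cite[Section 3]{AG2}.

\begin{lemma}\label{snapshot}
Let $n\ge1$ and let $F$ be real. Let $\I$ be a finite set of intervals, on each of which $\l|F|\r_I\le16$ and $\l F^2\r_I\le4^n$. There is $\mathcal Q\subset\I$ such that:
\begin{itemize}
\item[(i)] each $I_0\in\mathcal Q$ has $\l F^2\r_{I_0}>(2n)^{-2}$ and $\sum_{I\in\mathcal Q,\,I\subset I_0}|I|\lesssim n^3|I_0|$;
\item[(ii)] each tile $t$ with $I_t\in\I$ and $|\hat F(t)|>\frac1{2n}$ is below a tile $t'$ with $I_{t'}\in\mathcal Q$ and $|\hat F(t')|>\frac1{4n}$.
\end{itemize}
\end{lemma}
\begin{proof}
Go through $\I$ by decreasing length. Select $I$ if some tile over $I$ violates (ii) for the intervals selected so far, and let $\chi_I$ be the character of one such tile. Only the packing bound needs proof.

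Fix $I_0\in\mathcal Q$ and consider the selected $I\subset I_0$. If $I\neq I_0$, let $I'$ be the smallest selected interval strictly containing $I$. Let $\Gamma_{I_0}$ be the group generated by $\chi_{I_0}$. Let $\Gamma_I$ be the group generated by $\chi_I$ and the image of $\Gamma_{I'}$ under restriction. Put $F_I=\sum_{\chi\in\Gamma_I}\l F\chi\r_I\chi$. If $I$ has depth $i$ among the selected intervals, then $F_I$ agrees on $I$ with the conditional expectation of $F$ on the $\sigma$-algebra generated by all selected characters of depth at most $i$. So \eqref{entropy} gives
\begin{equation}\label{ent2}
\sum_{I\ne I_0}\int_I\frac{(F_I-F_{I'})^2}{1+|F_I|+|F_{I'}|}\lesssim n|I_0| .
\end{equation}

Say that $I$ is of the first kind if at most one element of $\Gamma_{I'}$ restricts to $\pm\chi_I$. By the selection rule, any such element $\chi$ has $|\l F\chi\r_{I'}|\le\frac1{4n}$. Thus $|\l F_{I'}\chi_I\r_I|\le\frac1{4n}$, whereas $|\l F_I\chi_I\r_I|>\frac1{2n}$. It follows that $x=\l|F_I-F_{I'}|\r_I\ge\frac1{4n}$. By Cauchy--Schwarz, the term of $I$ in \eqref{ent2} is at least $|I|x^2/(33+x)\gtrsim n^{-2}|I|$. So the intervals of the first kind have total length $O(n^3|I_0|)$.

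For the other intervals, the restriction map $\Gamma_{I'}\to\Gamma_I$ is onto and not injective, so $\#\Gamma_I\le\frac12\#\Gamma_{I'}$. In all cases $\#\Gamma_I\le2\#\Gamma_{I'}$. Hence, over any point, the other intervals outnumber those of the first kind by at most one.
\end{proof}

\section{Proof of Proposition \ref{propupper}}\label{secupper}
When two trees merge, the energy that $g$ and $h$ have in them can be used again. The usual argument pays for about $n$ successive mergers, where $n$ is the logarithm in Proposition \ref{propupper}. We will see that almost all mergers between large frequencies of $f$ take place at $n^{O(1)}$ levels, determined by $|f|$. We then cut $f$ into pieces, according to where its Calder\'on--Zygmund stopping time falls among these levels. Each piece poses the original problem with $O(\log n)$ in place of $n$.

\subsection{Reductions}
We say that $\S$ \emph{avoids} $E$ if $I_s\not\subset E$ for all $s\in\S$. Let $\Phi(n)$ be the infimum of all $A\ge1$ with the following property. For all $\mu\ge0$ with $\|\mu\|_1\le1$ and all integers $k_-<k_+$, there is a set $E$ with $|E|\le\frac14$ such that
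\[
\La_\S(f,g,h)\le A
\]
whenever $\S$ is convex, has levels in $[k_-,k_+)$ and avoids $E$, the function $f\in L^2$ is real, and
\begin{equation}\label{hyp}
|f|\le\mu,\qquad\|g\|_2,\|h\|_2\le1,\qquad\|f\|_2^2\,\size_g(\S)^2\le2^n .
\end{equation}
It is essential that $E$ does not depend on $f$. The function $\Phi$ is nondecreasing.

Proposition \ref{propupper} follows from the bound $\Phi(n)\lesssim\LL(n)$. To see this, take $\mu=|f|$ and treat the real and imaginary parts of $f$ separately. Add to $E$ the set $\{\M g>4\|g\|_1\}$ if $\|g\|_1\le1$, and the set $\{\M(|g|^2)>4\}$ otherwise. Only quartiles avoiding the enlarged set contribute. Their convex hull also avoids it, and so has $\size_g\le8\min\{1,\|g\|_1\}$.

We begin with a crude bound. Assume \eqref{hyp}, and set
\[
R=2^n,\qquad K=\|f\|_2^2,\qquad\sigma^2=R/K .
\]
The set $E$ will always contain $\{\M\mu>16\}$, so that $\size_f(\S)\le32$. Consider the quartiles of $\S$ that are below some $s\in\S$ with $|h|_s>\sigma$. By the size decomposition for $h$ and Lemma \ref{topslemma}, they contribute $\lesssim\sum_{\lambda>\sigma}\sigma/\lambda\lesssim1$. We may therefore assume that
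\begin{equation}\label{sizes}
\size_f(\S)\le32,\qquad\size_g(\S)\le\sigma,\qquad\size_h(\S)\le\sigma .
\end{equation}
Let $\S'\subset\S$ be convex with $\size_f(\S')\le\eps$. Intersect its size decompositions for $g$ and $h$, and let $\lambda$ be the larger of the two parameters. Lemma \ref{topslemma} gives
\begin{equation}\label{small}
\La_{\S'}(f,g,h)\lesssim\sum_{\lambda<2\sigma}\min\{\eps,\lambda K^{\frac12}\}\lesssim\eps\log(2+R/\eps).
\end{equation}
In particular $\Phi(n)\lesssim n$, which corresponds to \eqref{DDcorner}. We will prove that, for large integers $n$,
\begin{equation}\label{rec}
\Phi(n)\lesssim(\log n)^2\,(\log\log n)\,\Theta,\qquad\Theta:=\Phi(100\log_2n).
\end{equation}
Three applications of \eqref{rec} give in turn $\Phi(n)\lesssim(\log n)^4$, $\Phi(n)\lesssim(\log n)^3$, and $\Phi(n)\lesssim\LL(n)$.

The recursion uses $\Phi$ in the following form, which has no condition on the size of $g$.

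\begin{lemma}\label{bounded}
Let $m\geq1$, $0\le\mu\le2^m$ and $\|\mu\|_1\le1$, and fix a finite range of levels. There is a set $E$ with $|E|\le\frac14$ such that
\[
\La_\S(f,g,h)\lesssim\Phi(9m)\|g\|_2\|h\|_2
\]
for all real $f$ with $|f|\le\mu$, all $g,h\in L^2$, and all convex $\S$ in this range that avoid $E$.
\end{lemma}
\begin{proof}
Take $E$ from the definition of $\Phi(9m)$. Put $D=2^m$ and assume $\|g\|_2=\|h\|_2=1$. Let $g_i=g\one_{\{D^i<|g|\le D^{i+1}\}}$, define $h_j$ likewise, and set $e_{ij}=\|g_i\|_2^2+\|h_j\|_2^2$. By symmetry it suffices to sum $\La_\S(f,g_i,h_j)$ over $i\ge j$.

Let $\S'\subset\S$ be convex, and consider its size class $(\lambda,\lambda')$ for $g_i$ and $h_j$. This class has $\tops\lesssim e_{ij}\max\{\lambda,\lambda'\}^{-2}$. Its time intervals lie in $\{\M g_i>\lambda/4\}$, a set of measure at most $4e_{ij}D^{-i}/\lambda$, and we may restrict $f$ to this set. By Lemma \ref{topslemma}, the class contributes at most a constant times
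\[
e_{ij}D^{1-\frac i2}\lambda^{\frac12}\min\{1,\lambda'/\lambda\}\le e_{ij}D^{1-\frac i2}(\lambda\lambda')^{\frac14}.
\]
Summing over the classes,
\begin{equation}\label{offdiag}
\La_{\S'}(f,g_i,h_j)\lesssim e_{ij}D^{1-\frac i2}\big(\size_{g_i}(\S')\,\size_{h_j}(\S')\big)^{\frac14}.
\end{equation}
For $\S'=\S$ this is at most $e_{ij}D^{(6+j-i)/4}$, whose sum over $i-j\ge7$ is $O(1)$.

For $0\le i-j\le6$, let $\Omega=\{\M g_i>D^{i-5}\}$. By \eqref{offdiag}, the quartiles with $I_s\not\subset\Omega$ contribute $O(e_{ij})$. For the others we may replace $f$ by $f\one_\Omega$. Since $\|f\one_\Omega\|_2^2\le e_{ij}D^{7-2i}$ and $\size_{g_i}\le D^{i+1}$, the functions $f\one_\Omega$, $e_{ij}^{-1/2}g_i$, $e_{ij}^{-1/2}h_j$ satisfy \eqref{hyp} with $n=9m$. So these quartiles contribute $O(\Phi(9m)e_{ij})$, and we sum over $i,j$.
\end{proof}

\subsection{Exceptional sets}
Fix $\mu$, $k_\pm$ and a large integer $n$. Put $d=n^8$. The intervals and sets constructed in this subsection depend only on these data.

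\subsubsection*{Marked levels}
Let $\mathcal P$ be the family of maximal intervals with $\l\mu\r_P>R^3$. Let $\tilde\mu$ be obtained by averaging $\mu$ on each $P\in\mathcal P$. Since $\tilde\mu\le4R^3$, \eqref{entropy} gives
\[
\sum_k\|A_k\|_1\lesssim n,\qquad A_k:=\frac{(\E_{k+1}\tilde\mu-\E_k\tilde\mu)^2}{1+\E_k\tilde\mu+\E_{k+1}\tilde\mu}.
\]
Define
\[
J(I)=\{k_-,k_+\}\cup\big\{k\in(k_-,k_+):\l A_k\r_{I'}>n^{-6}\text{ for some }I'\supset I\big\},\qquad\gamma(I)=\#J(I).
\]
The set $J(I)$ grows as $I$ shrinks. Since $\sum_k|\{\M A_k>n^{-6}\}|\lesssim n^7$, the intervals with $\gamma(I)>d$ cover a set of measure $O(1/n)$.

The \emph{roots} are the maximal intervals of level at least $k_-$ contained in $\{\M\mu>\frac1{2n}\}$. Their total length is at most $2n$. An interval $I$ is \emph{good} if it lies in a root, $k(I)<k_+$, $\gamma(I)\le d$, and $I\not\subset\{\M\mu>16\}$. A good interval $Q$ is \emph{principal} if it is a root, or if $J(Q)$ differs from the set attached to its parent. Each point lies in at most $d$ principal intervals. The families
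\[
\I(Q)=\{I\subset Q:\ I\text{ is good},\ J(I)=J(Q)\}
\]
partition the good intervals. The \emph{gaps} of $Q$ are the ranges $G=[j,j')$, where $j<j'$ are consecutive elements of $J(Q)$.

For good $I$ and $1\le\ell\le\gamma(I)$, let $Q_\ell(I)$ be the largest good interval containing $I$ with $\gamma\ge\ell$. It is principal, and
\begin{equation}\label{nested}
J(I')\subset J(Q_\ell(I))\qquad\text{for all good }I'\supset I\text{ with }\gamma(I')\le\ell .
\end{equation}
As in the Rademacher--Menshov argument, we will use the unique integer $v[a,b]$ in $[a,b]\subset[1,d]$ that is divisible by the highest power of $2$. When $[a,b]$ grows, each change of $v[a,b]$ raises this power. So there are at most $\log_2d$ changes.

\subsubsection*{Coronas}
Let $\tau(y)$ be the least $k\in[k_-,k_+)$ with $\E_k\mu(y)>16$, or $k_+$ if there is none. For a gap $G=[j,j')$ put
\[
\mu_G=\mu\one_{\{j<\tau\le j'\}},\qquad f_G=f\one_{\{j<\tau\le j'\}} .
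\]
Then $\E_j\mu_G\le16$. On a good interval $I\subset Q$ we have $\tau>k(I)$. So on $I$, the function $f$ is the sum of the $f_G$ over the gaps of $Q$ with $j'>k(I)$.

For each principal $Q$ and each of its gaps $G$, we partition the good subintervals of $Q$ into \emph{coronas}, using $a_G(I)=\l\mu_G\r_I+d^{-1}$. The first corona has top $Q$. A corona with top $Q'$ has \emph{height} $\lambda=a_G(Q')$. The next tops are the maximal good $I\subset Q'$ with $a_G(I)\notin[\lambda/4,4\lambda]$, and the corona consists of the good subintervals of $Q'$ contained in none of them.

We control the heights by upcrossings of $b_G(I)=\l\mu_G\r_I+d^{-2}$. Let $u\in2^{\Z/2}\cap[d^{-2},17]$. A good $I\subset Q$ \emph{completes a $(G,u)$-upcrossing} if it is a maximal subinterval with $b_G\ge\sqrt2u$ of some $I'\subset Q$ with $b_G(I')\le u$. Let $c_Q(I)$ be the sum of $u$ over all such pairs $(G,u)$.

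For fixed $(G,u)$, the maximal completing intervals inside a good $I_0\subset Q$ have total length at most $b_G(I_0)|I_0|/u$. The completing intervals strictly inside a given one cover at most a fraction $2^{-1/2}$ of it. There are $O(\log n)$ values of $u$, and $\sum_Gb_G(I_0)\le17$. Therefore
\begin{equation}\label{carl}
c_Q\text{ is }O(\log n)\text{-Carleson}.
\end{equation}

\begin{lemma}\label{chain}
Let $Q\supset Q^*$ be principal. Let $\Pi$ be a chain of good subintervals of $Q^*$ with consecutive levels. Then the heights of the coronas of $Q$ that meet $\Pi$, over all gaps of $Q$, have sum $\lesssim1+\sum_{I\in\Pi}c_{Q^*}(I)$.
\end{lemma}
\begin{proof}
Fix a gap $G$ of $Q$, and let $\lambda_0,\lambda_1,\dots$ be the heights in the order met, starting from the largest interval $I_0$ of $\Pi$. Then $\lambda_0+\lambda_1\lesssim a_G(I_0)$, and $\sum_Ga_G(I_0)\le17$. For $i\ge2$, the tops $I\supset I'$ of the coronas numbered $i-1$ and $i$ belong to $\Pi$. Either $\lambda_i<\lambda_{i-1}/4$, or
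\[
\lambda_i\le2(\lambda_i-2\lambda_{i-1})\le2\sum_{G^*}\big(b_{G^*}(I')-2b_{G^*}(I)\big)_+ .
\]
Here $G^*$ runs over the at most $d$ gaps of $Q^*$ that partition $G$. If a term on the right is positive, choose $u$ with $\sqrt2u\le b_{G^*}(I')\le2u$. Then $b_{G^*}(I)<u$, so some $I''$ with $I'\subset I''\subsetneq I$ completes a $(G^*,u)$-upcrossing, and the term is at most $2u$. Different terms give different triples $(I'',G^*,u)$. The steps with $\lambda_i<\lambda_{i-1}/4$ are summed as geometric series.
\end{proof}

\subsubsection*{Blocks}
Consider a corona of height $\lambda$ for the gap $G=[j,j')$, and a member $I$ with $k(I)<j$. The function $(4\lambda)^{-1}\one_I\E_j\mu_G$ has average at most $1$ on $I$ and is bounded by $4d$. Apply Lemma \ref{bounded} to it, after dilating $I$ to unit length. This gives a set $E(I)$ with $|E(I)|\le|I|/4$.

We partition the members of the corona of level less than $j$ into \emph{blocks}. The block of depth $0$ has the same top as the corona. If a block has top $I$, the tops of the next depth are the maximal such members contained in $I\cap E(I)$. The block consists of the remaining such members inside $I$.

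Let $\S'$ be convex with all its time intervals in one block, and let $f$ be real with $|f|\le\mu$. Each $\omega_s$, $s\in\S'$, lies in an interval $\zeta$ of length $4^j$, and $|(f_G)_\zeta|\le\E_j\mu_G$ by \eqref{fzeta}. Thus the one set $E(I)$ serves for all $\zeta$, and
\[
\La_{\S'}(f_G,g,h)\le\sum_\zeta\La_{\S'}\big((f_G)_\zeta,g_\zeta,h_\zeta\big)\lesssim\lambda\Theta\sum_\zeta\|g_\zeta\|_2\|h_\zeta\|_2\le\lambda\Theta\|g\|_2\|h\|_2 .
\]
Replacing $g$ and $h$ by their projections from Lemma \ref{proj}, we obtain
\begin{equation}\label{block}
\La_{\S'}(f_G,g,h)\lesssim\lambda\,\Theta\,\nu(\sh(\S')),
\end{equation}
with $\nu$ as in Lemma \ref{measure}.

Give each block the height of its corona, and call it \emph{deep} if its depth exceeds $\log\log n$. Let $c'_Q(I)$ be the sum of the heights of the deep blocks with top $I$, over all gaps of $Q$. We claim that
\begin{equation}\label{carl2}
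c'_Q\text{ is }O(1)\text{-Carleson}.
\end{equation}
Fix a good $I_0\subset Q$. In a corona containing $I_0$, the block tops inside $I_0$ have total length at most $\frac43|I_0|$. The heights of these coronas have sum $O(1)$. In a corona with top $Q'\subsetneq I_0$, the deep tops have total length $O(|Q'|/\log n)$. By Lemma \ref{chain} and \eqref{carl}, the sum of $\lambda|Q'|$ over these coronas is $O(|I_0|\log n)$. This proves \eqref{carl2}.

\subsubsection*{The set $E$}
For $1\le\gamma_0\le d$ and principal $Q$, let
\[
Y_{\gamma_0}=\sum_{I\text{ good},\ \gamma(I)\ge\gamma_0}c_{Q_{v[\gamma_0,\gamma(I)]}(I)}(I)\,\one_I,\qquad Y'_Q=\sum_Ic'_Q(I)\,\one_I .
\]
Split $Y_{\gamma_0}=\sum_\ell Z_\ell$ according to the value $\ell$ of $v[\gamma_0,\gamma(I)]$. There are at most $1+\log_2d$ terms, and by \eqref{carl} each has $O(\log n)$-Carleson coefficients. On each maximal interval occurring in $Z_\ell$, the terms with smaller index are constant. So we can apply \eqref{JN} to one term at a time, starting with the last. For some absolute $c>0$, we find that $\exp(cY_{\gamma_0}/\log n)$ has average at most $2d$ on each root. By \eqref{carl2}, we may also assume that $\exp(cY'_Q)$ has average at most $2$ on $Q$.

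Let $E$ be the union of $\{\M\mu>16\}$, the intervals with $\gamma(I)>d$, and all the sets
\begin{equation}\label{excep}
\{Y_{\gamma_0}>C_0(\log n)^2\},\qquad\{Y'_Q>C_0\log n\}.
\end{equation}
If $C_0$ is a large absolute constant, then $|E|\le\frac1{16}+O(n^{-1})+O(d^2n^{1-cC_0})\le\frac14$.

\subsection{Separated families of large coefficients}
Now fix $f,g,h$ and a convex $\S$ avoiding $E$, subject to \eqref{hyp} and \eqref{sizes}. We first work over a single interval. The argument is a large values estimate of Hal\'asz--Montgomery type.

\begin{lemma}\label{sieve}
Let $I$ be a member of $\I(Q)$ or a child of a member, and let $\zeta$ be a frequency interval of length at most $4^{k_+}$. A $J(Q)$-separated family of tiles $t$ with $I_t=I$, $\omega_t\subset\zeta$ and $|\hat f(t)|\ge\frac1{4n}$ has at most $n^3\big(1+R^{-2}\l f_\zeta^2\r_I\big)$ members.
\end{lemma}
\begin{proof}
The interval $I$ lies in no $P\in\mathcal P$, so $\l\tilde\mu\r_I=\l\mu\r_I\le64$. If two of the tiles merge at level $k$, then $\l A_k\r_I\le4n^{-6}$. By \eqref{merge} and Cauchy--Schwarz,
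\begin{equation}\label{corr}
|\l\tilde\mu\,\chi_t\chi_{t'}\r_I|\le\l|\E_{k+1}\tilde\mu-\E_k\tilde\mu|\r_I\lesssim n^{-3}.
\end{equation}

Order the tiles by frequency and form consecutive groups of $n^3$, leaving out fewer than $n^3$ tiles. Fix a group. Choose signs so that the sum $S=\sum\pm\chi_t$ over the group has $\l fS\r_I\ge n^2/4$. Let $4^m$ be the length of the smallest interval containing all frequencies of the group. Let $\mathcal P'$ consist of the $P\in\mathcal P$ inside $I$ with $k(P)<m$. By \eqref{restr}, $|S|$ is constant on every other $P\subset I$. So by \eqref{corr}, the complement of $\bigcup\mathcal P'$ contributes to $\l fS\r_I$ at most
\[
\l\tilde\mu|S|\r_I\le8\l\tilde\mu S^2\r_I^{\frac12}\lesssim n^{\frac32}.
\]
Hence $\bigcup\mathcal P'$ contributes at least $n^2/8$, and some $t$ in the group satisfies
\[
\sum_{P\in\mathcal P'}|P||\hat f(t_P)|\ge\frac{|I|}{8n}.
\]
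Since $\sum_{P\in\mathcal P'}|P|\le64R^{-3}|I|$ and $n$ is large, Cauchy--Schwarz gives
\[
\sum_{P\in\mathcal P'}|P||\hat f(t_P)|^2\ge2R^2|I| .
\]

The frequency interval of each $t_P$ lies in $\zeta$. It contains some frequencies of the group but not all, because $k(P)<m$. A given interval has this property for at most two groups. Distinct tiles over intervals of $\mathcal P$ are disjoint. By Bessel's inequality, there are at most $R^{-2}\l f_\zeta^2\r_I$ groups.
\end{proof}

Call $s\in\S$ \emph{active} if $|f|_s>1/n$. Then one of the tiles $s_j$ has $|\hat f(s_j)|>\frac1{2n}$. Let $\CC_0$ consist of the members of $\S$ that are below an active quartile. Their time intervals are good.

\begin{lemma}\label{structure}
There is a downward closed $\mathbf B\subset\CC_0$ with $\tops(\mathbf B)\le K/R$ and the following property. For $s\in\CC_0\setminus\mathbf B$ and principal $Q$, every $J(Q)$-separated family of active quartiles $a\gg s$ with $I_a\in\I(Q)$ has at most $n^{18}$ members.
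\end{lemma}
\begin{proof}
For each principal $Q$ and each of its gaps $[j,j')$ we discard two sets of quartiles.

\emph{Step 1: mergers inside the gap.} Consider the active $a$ with $I_a\in\I(Q)$ and $k(a)<j'$. Let $\rho(a)=I_a\times\omega$, where $\omega\supset\omega_a$ has length $\max\{|\omega_a|,4^{j+1}\}$. Two such rectangles are comparable if they intersect. So the family $\mathcal T$ of maximal ones is pairwise disjoint. For each $\rho\in\mathcal T$ choose a tile $t(\rho)\subset\rho$ over $I_\rho$ with $|\hat f(t(\rho))|>\frac1{2n}$. For $|\zeta|=4^{j'}$ let $\mathcal T_\zeta=\{\rho\in\mathcal T:\omega_\rho\subset\zeta\}$. We claim that, if $I_0$ is the time interval of a member of $\mathcal T_\zeta$, then
\begin{equation}\label{pack}
\Sigma:=\sum_{\rho\in\mathcal T_\zeta,\ I_\rho\subset I_0}|I_\rho|\le n^6\int_{I_0}(1+R^{-2}f_\zeta^2).
\end{equation}

In proving this, $\rho$ runs over the rectangles in the sum. Partition $I_0$ into the maximal intervals $L$ containing no $I_\rho$. The parent of each $L$ is in $\I(Q)$. Let $\Gamma_L$ be the set of tiles $t(\rho)_L$ with $I_\rho\supset L$. Two distinct members of $\Gamma_L$ come from disjoint intervals $\omega_\rho\subset\zeta$ of length at least $4^{j+1}$. They therefore merge at a level strictly between $j$ and $j'$, and $\Gamma_L$ is $J(Q)$-separated. By \eqref{restr} and Bessel's inequality,
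\[
\frac\Sigma{4n^2}\le\sum_\rho|I_\rho||\hat f(t(\rho))|^2\le\sum_L|L|\sum_{t\in\Gamma_L}|\hat f(t)|^2 .
\]
Since $\sum_L|L|\,\#\Gamma_L\le\Sigma$, the terms with $|\hat f(t)|<\frac1{4n}$ contribute at most $\Sigma/(16n^2)$. The other terms have $|\hat f(t)|\le64$, and Lemma \ref{sieve} bounds their number. This proves \eqref{pack}, even with $O(n^5)$ in place of $n^6$.

List $\mathcal T_\zeta$ by decreasing $|I_\rho|$. Call $\rho$ \emph{excess} if $I_\rho$ is contained in at least $4n^7$ earlier time intervals. Apply Lemma \ref{overflow} with $B=n^6$ and $m=n$, and use Bessel's inequality to bound $\sum_{\mathcal T_\zeta}|I_\rho|$. The excess rectangles then satisfy
\[
\sum|I_\rho|\le R^{-2}(4n^2+2n^6)\int_Qf_\zeta^2 .
\]
Discard all quartiles below an excess rectangle.

\emph{Step 2: mergers before the gap.} Suppose $k(Q)<j$. For $|\zeta|=4^{j+1}$ let $H_\zeta=\{\M(f_\zeta^2\one_Q)>R^2\}$. Apply Lemma \ref{snapshot} to $f_\zeta$ and the intervals $I\in\I(Q)$ with $k(I)<j$ and $I\not\subset H_\zeta$. Call the resulting family $\mathcal Q_\zeta$, and let $H'_\zeta$ be the set of points lying in more than $4n^7$ of its members. By the maximal theorem, Lemma \ref{snapshot}(i) and Lemma \ref{overflow},
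\[
|H_\zeta|+|H'_\zeta|\lesssim n^5R^{-2}\int_Qf_\zeta^2 .
\]
Discard all $s$ with $\omega_s\supset\zeta$ and $I_s\subset H_\zeta\cup H'_\zeta$.

Let $\mathbf B$ be the set of discarded quartiles; it is downward closed. Summing over $\zeta$ by \eqref{fzeta}, and then over the gaps and over $Q$, we get $\tops(\mathbf B)\lesssim d^2n^6R^{-2}K$. This is at most $K/R$ for large $n$.

\emph{Step 3: counting.} Take $s$, $Q$ and a family as in the statement, and let $[j,j')$ be the gap of $Q$ containing $k(s)$. For each member $a$ there is $\rho\in\mathcal T$ with $s\ll\rho(a)\ll\rho$. These $\rho$ belong to the same $\mathcal T_\zeta$, are not excess, and have $I_\rho\supset I_s$. So there are at most $4n^7$ of them.

Fix one such $\rho$, and consider the members $a$ attached to it. If one has $k(a)\ge j$, then $\omega_a$ meets the frequency interval of every other one, so it is the only one. Otherwise all of them have $k(a)<j$ and $\omega_a\subset\zeta:=\omega_\rho$, where $|\zeta|=4^{j+1}$. Since $s\notin\mathbf B$, we have $I_s\not\subset H_\zeta\cup H'_\zeta$. By Lemma \ref{snapshot}(ii), for each $a$ there is a tile $t'$ with
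\[
\omega_{t'}\subset\omega_a,\qquad I_s\subset I_{t'}\in\mathcal Q_\zeta,\qquad|\hat f(t')|>\tfrac1{4n}.
\]
There are at most $4n^7$ choices of $I_{t'}$. The tiles over each choice are $J(Q)$-separated, so by Lemma \ref{sieve} there are at most $2n^3$ of them. The family thus has at most $32n^{17}$ members.
\end{proof}

\subsection{Proof of \eqref{rec}}
The collection $\S\setminus\CC_0$ contributes $O(1)$, by \eqref{small} with $\eps=1/n$. The collection $\mathbf B$ contributes $O(\sigma^2K/R)=O(1)$, by Lemma \ref{topslemma} and \eqref{sizes}. It remains to treat the convex collection $\CC=\CC_0\setminus\mathbf B$.

For $s\in\CC$, let $\gamma_-(s)$ be the least value of $\gamma(I_a)$ over active $a\gg s$. Put
\[
\ell(s)=v[\gamma_-(s),\gamma(I_s)],\qquad Q(s)=Q_{\ell(s)}(I_s).
\]
Let $m(s)$ be the largest size of a $J(Q(s))$-separated family of active $a\gg s$ with $\gamma(I_a)\le\ell(s)$. Split such a family according to the $\I(Q)$ containing $I_a$. There are at most $d$ parts, and by \eqref{nested} Lemma \ref{structure} applies to each. Hence $1\le m(s)\le n^{26}$.

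The \emph{type} of $s$ is the triple $(\ell(s),Q(s),\lfloor\log_2m(s)\rfloor)$. As $s$ descends in the order $\ll$, the interval $[\gamma_-(s),\gamma(I_s)]$ grows. While $\ell(s)$ stays constant, $Q(s)$ is constant and $m(s)$ is nondecreasing. So the quartiles of one type form a convex collection.

Fix a type $(\ell,Q,i)$, and split $f=\sum_Gf_G$ over the gaps of $Q$. For $G=[j,j')$, only quartiles with $k(s)<j'$ contribute. We divide them into \emph{pieces}, using the coronas and blocks of $(Q,G)$.
\begin{itemize}
\item[$\cdot$] The quartiles with $k(s)<j$ are divided according to the block containing $I_s$. Each piece satisfies \eqref{block}.
\item[$\cdot$] The quartiles with $k(s)\in G$ are divided according to the corona containing $I_s$. A piece in a corona of height $\lambda$ has $\size_{f_G}\le8\lambda$.
\end{itemize}
For a piece of the second kind we use Fefferman's layering argument \cite{Fe}. Suppose that a member $s$ were below two maximal elements $s',s''$. Then $\omega_{s'}$ and $\omega_{s''}$ would be disjoint subintervals of $\omega_s$, merging at a level strictly between $j$ and $j'$. This would give $m(s)\ge m(s')+m(s'')\ge2^{i+1}$, a contradiction. So \eqref{forest} applies, and these pieces also satisfy \eqref{block}. Summing over all types, gaps and pieces,
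\begin{equation}\label{weight}
\La_\CC(f,g,h)\lesssim\Theta\int W\,{\rm d}\nu,
\end{equation}
where $W(x,\xi)$ is the sum of the heights of the pieces whose shadow contains $(x,\xi)$.

Fix $(x,\xi)$. The members of $\CC$ containing it form a chain with consecutive levels. Let $\gamma_0$ be the value of $\gamma$ on its largest time interval, and put $\ell^*(s)=v[\gamma_0,\gamma(I_s)]$. Along the chain $\gamma_-(s)\le\gamma_0$, so either $\ell(s)=\ell^*(s)$ or $\ell(s)<\gamma_0$. In both cases
\[
Q(s)\supset Q^*(s):=Q_{\ell^*(s)}(I_s).
\]
Each of $\ell$ and $\ell^*$ changes $O(\log n)$ times. While $\ell$ is constant, $\lfloor\log_2m\rfloor$ changes $O(\log n)$ times. So the chain splits into $O((\log n)^2)$ stretches on which the type and $\ell^*$ are constant.

Let $\Pi$ be the set of time intervals of one stretch. In each corona, $\Pi$ meets $O(\log\log n)$ blocks that are not deep, and at most one block whose top is not in $\Pi$. By Lemma \ref{chain}, the stretch contributes to $W(x,\xi)$ at most a constant times
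\[
(\log\log n)\Big(1+\sum_{I\in\Pi}c_{Q^*}(I)\Big)+\sum_{I\in\Pi}c'_Q(I).
\]
The smallest time interval of the chain contains a point outside the sets \eqref{excep}. Hence the terms $c_{Q^*}(I)$, over all stretches, have sum at most $C_0(\log n)^2$. For each of the $O(\log n)$ intervals $Q$ that occur, the terms $c'_Q(I)$ have sum at most $C_0\log n$. We conclude that
\[
W(x,\xi)\lesssim(\log n)^2\log\log n .
\]
Since $\nu$ has mass at most $2$, \eqref{weight} gives \eqref{rec}. This proves Proposition \ref{propupper}.

\section{Proof of Proposition \ref{proplower}}\label{seclower}
Let $\V_k$ be the part of $\V_\Qt$ with $|I_s|=2^{-k}$. On a dyadic interval $I\subset\R_+$ of that length,
\begin{equation}\label{Vk}
\V_k(f,g)=r_{k+2}\sum_\chi\l f\chi\r_I\,\l g\,r_{k+1}\chi\r_I\,\chi,
\end{equation}
where $\chi$ runs over the finite products of the $r_m$ with $m>k+2$. In particular, $\V_k(f,g)=0$ if $g$ does not depend on the digit $x_{k+1}$. We regard the digits of $x\in[0,1)$ as independent uniform elements of $\FF_2$.

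\subsection{Proof of (a)}
Call $z_b=(x_{3b-2},x_{3b-1})\in\FF_2^2$ the $b$-th \emph{letter} of $x$, and put $\alpha(z_b)=r_{3b-2}(x)$, $\beta(z_b)=r_{3b-1}(x)$. Our functions will depend on finitely many letters, and will have disjoint Walsh spectra on $[0,1)$. By \eqref{Vk}, $\V_k(f,g)$ then vanishes for $k<0$ and for $k=3b-1$. For $k=3b-2$ it equals $r_{3b}$ times a function of the letters. For $k=3b-3$ it equals
\begin{equation}\label{Ub}
\U_b(f,g)(z)=\beta(z_b)\,\mathbb E_{y,u}\big[f(z_{<b},y_b,y_{>b})\,\alpha(u)\,g(z_{<b},u,z_{>b}+y_{>b})\big],
\end{equation}
where all the averaged letters are independent and uniform. Let $\U=\sum_b\U_b$. Flipping all digits $x_{3b}$ preserves $\U$ and changes the sign of $\V_\Qt-\U$. So for every $\lambda>0$,
\begin{equation}\label{sym}
|\{|\V_\Qt(f,g)|\ge\lambda\}|\ge\tfrac12|\{|\U(f,g)|\ge\lambda\}| .
\end{equation}
For $\V_\Qt(g,f)$ the only change is that $\alpha(u)$ becomes $\alpha(y_b)$ in \eqref{Ub}. The argument below covers both cases.

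Put $\eta=4^{-\kappa}$, $T=\kappa4^\kappa$ and $\theta=(1-\eta)^T$, so that $\e^{-2\kappa}\le\theta\le\e^{-\kappa}$. We construct recursively a function $f_m\ge0$ and a family $\mathcal G_m$ of functions, on words of some length $L_m$, with these properties.
\begin{itemize}
\item[(i)] $f_m$ has mean $(1-\theta)^m$, and $\|f_m\|_\infty\le4^{mT(\kappa+1)}$.
\item[(ii)] The members of $\mathcal G_m$ take values in $\{0,\pm1\}$. Their supports are disjoint from each other and from that of $f_m$, and have total measure $1-(1-\theta)^m$.
\item[(iii)] Each $g\in\mathcal G_m$ is orthogonal to the constants and to all translates of $f_m$.
\item[(iv)] For each $g\in\mathcal G_m$, $|\U(f_m,g)|\ge(1-\theta)^m\kappa^2/32$ on at least half of the support of $g$.
\end{itemize}
A different recursive construction is used at the endpoint $L^1\times L^1$ in \cite{AG1}.

Start with $L_0=0$, $f_0=1$ and $\mathcal G_0=\emptyset$. A word of length $L_{m+1}$ is read as
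\[
(c_1,a_1,e_1,\ c_2,a_2,e_2,\ \dots,\ c_T,a_T,e_T),
\]
where $c_t$ is one letter, $a_t$ has $\kappa$ letters, and $e_t$ has $L_m$ letters. Let $\Omega_t$ be the event that $t$ is the first index with $a_t=0$. Let $\Omega_*$ be the event that no $a_t$ is zero; it has measure $\theta$. Write $\delta$ for the multiple of $\one_{\{0\}}$ with mean one. For a letter $u$, let $\phi(u)=-1$ if $u=0$ and $\phi(u)=1$ otherwise. Define
\[
f_{m+1}=\sum_{t=1}^Tf^t,\qquad f^t=\one_{\Omega_t}f_m(e_t)\prod_{t'>t}\delta(c_{t'})\delta(a_{t'}),
\]
and, with $a_{t,i}$ the $i$-th letter of $a_t$,
\[
g_*=\one_{\Omega_*}\prod_{t=1}^T\Big(\beta(c_t)\prod_{i=1}^\kappa(\beta\phi)(a_{t,i})\Big),\qquad
\mathcal G_{m+1}=\{g_*\}\cup\{\one_{\Omega_t}g(e_t):\ t\le T,\ g\in\mathcal G_m\}.
\]
Properties (i) and (ii) are immediate.

Consider $g'=\one_{\Omega_t}g(e_t)$. As a function of $e_t$ alone, $f_{m+1}$ is a combination of $f_m$ and a constant. So (iii) for $g$ gives (iii) for $g'$. It also shows that $\U_b(f_{m+1},g')=0$ if the position $b$ precedes $e_t$. Now let $z$ lie in the support of $g'$. If $b$ lies in $e_t$, the factors $\delta$ average to one, and we get the corresponding term of $\U(f_m,g)(e_t)$. If $b$ follows $e_t$, we get zero, because $f_m(e_t)=0$. Thus $g'$ inherits (iv).

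The function $g_*$ satisfies (iii) because $f_{m+1}$ does not depend on $c_1$. To prove (iv), fix $z\in\Omega_*$. If $b$ is the position of some $c_t$, the average over $u$ in \eqref{Ub} vanishes. Suppose that $b$ lies in $a_t$ or $e_t$. The terms $f^{t'}$ with $t'<t$ vanish, as $a_{t'}\ne0$. Those with $t'>t$ do not depend on $c_{t+1}$, so the factor $\beta(c_{t+1})$ of $g_*$ makes their contribution zero. Let $i_t$ be the place of the first nonzero letter of $a_t$. Then $f^t$ contributes only if $b$ is the position of $a_{t,i}$ with $i\le i_t$.

For such $b$, the function $f^t(z_{<b},\cdot)$ has mean $\eta4^{i-1}(1-\theta)^m$. On its support, $y$ vanishes at every position on which $g_*$ depends, including $b$. Hence
\[
g_*(z)\,\U_b(f_{m+1},g_*)(z)=\eta4^{i-1}(1-\theta)^m\,\phi(z_b)\cdot\frac14\sum_u\psi(u)\phi(u).
\]
Here $\psi=\alpha\beta$, or $\psi=\beta$ in the exchanged case, and $u$ runs over the letters with $(z_{<b},u,z_{>b})\in\Omega_*$. The sum equals $-2$ if all $u$ are allowed, and $-1$ if $u=0$ is excluded. Also $\phi(z_b)=-1$ for $i<i_t$, and $\phi(z_b)=1$ for $i=i_t$. Since
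\[
\frac12\sum_{i<i_t}4^{i-1}-\frac14\,4^{i_t-1}\le-\frac{4^{i_t}}{48},
\]
we obtain
\[
|\U(f_{m+1},g_*)(z)|\ge\frac{(1-\theta)^m}{48}\sum_{t=1}^T\eta4^{i_t}.
\]

Conditionally on $\Omega_*$, the $i_t$ are independent, and $i_t=i$ has probability $3\cdot4^{-i}/(1-\eta)$ for $1\le i\le\kappa$. So the last sum has mean $M\ge3\kappa\eta T=3\kappa^2$. Its terms lie in $[0,1]$, so its variance is at most $M$. By Chebyshev's inequality it is at least $M/2$ with probability at least $1-4/M\geq\frac12$. This proves (iv).

Finally take $m=\lceil1/\theta\rceil$, so that $\frac18\le(1-\theta)^m\le\frac12$. Let $f=f_m$. By (i), $\log_2\|f\|_\infty\le C^\kappa$. Let $g$ be the sum of the members of $\mathcal G_m$ with independent random signs. At each point where the inequality in (iv) holds for some member, $|\U(f,g)|\ge\kappa^2/256$ with probability at least $\frac12$. By (ii) and (iv), some choice of signs gives this bound on a set of measure at least $\frac18$. The spectra of $f$ and $g$ are disjoint by (iii), and \eqref{sym} finishes the proof.

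\subsection{Proof of (b)}
We use only the digits in odd positions. Read them in stages $i=D,D-1,\dots,1$. Stage $i$ consists of $2^i$ groups. The $m$-th group is one digit $u_{i,m}$, followed by $i$ digits forming a vector $v_{i,m}\in\FF_2^i$. We regard $\FF_2^1\subset\dots\subset\FF_2^D$ as nested subspaces. On $[0,1)$, let
\[
f=\one_{\{\sum_{i,m}v_{i,m}=0\}},\qquad g=f\sum_{i,m}2^{-\frac i2}(-1)^{u_{i,m}} .
\]
Then $\|f\|_p=2^{-D/p}$, and Khintchine's inequality gives the bound on $\|g\|_p$.

Let $k+1$ be the position of $u_{i,m}$. Let $\pi_<$ and $\pi_>$ be the sums of the vectors $v$ before and after it. Since $\pi_>$ is uniform on $\FF_2^i$,
\[
f=\one_{\{\pi_<\in\FF_2^i\}}\,2^{-i}\sum_{\xi\in\FF_2^i}(-1)^{\xi\cdot\pi_<}(-1)^{\xi\cdot\pi_>},
\]
and the characters $(-1)^{\xi\cdot\pi_>}$ are distinct. In \eqref{Vk} each sign $(-1)^{\xi\cdot\pi_<}$ occurs twice and cancels. Therefore
\[
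\V_k(f,g)=2^{-\frac{3i}2}\,r_{k+2}\,\one_{\{\pi_<\in\FF_2^i\}}\one_{\{\pi_>=0\}} .
\]

Fix $i$. The event $\pi_<\in\FF_2^i$ depends only on the earlier stages, and has probability $2^{i-D}$. As $m$ varies, the $2^i$ vectors $\pi_>$ are independent of each other and of the earlier stages. With probability at least $\frac12$, one of them vanishes. So on a set of measure at least $2^{i-D-1}$, determined by the odd digits, some even $k\geq0$ has $|\V_k(f,g)|=2^{-3i/2}$.

By \eqref{Vk}, $\V_k$ is the only term of $\V_\Qt(f,g)$ that depends on the even digit $x_{k+2}$. Flipping that digit changes the sign of $\V_k$. Hence $|\V_\Qt(f,g)|\ge2^{-3i/2}$ on at least half of this set, as claimed.

\section{Concluding remarks}
The two bounds in Theorem \ref{thm1} differ by the factor $(\log\log q)^4$, which we have not been able to remove. We expect the norm to be comparable to $(\log q)^2$. The loss arises in \eqref{rec}, where every corona is charged the worst case constant of the smaller problem. To remove it, one would have to show that the constant needed is bounded on average over the coronas.

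Proposition \ref{proplower}(b) also rules out the target $L^{\frac23,r}$ for every $r<2$. It does not decide whether $\V_\Qt$ maps into $L^{\frac23,r}$ for some finite $r\ge2$. The cancellation of signs in that example uses that the Walsh group has characteristic two, which is consistent with the larger range found for the bilinear Hilbert transform in \cite{FR1,FR2,AG2}. We do not know whether the weak type norm of the bilinear Hilbert transform on the critical line is also polylogarithmic in $q$.

\begin{thebibliography}{99}

\bibitem{AG1} N.~J. Alves and L. Grafakos, \emph{The endpoint behavior of the bilinear Hilbert transform}, arXiv:2611.11401.

\bibitem{AG2} N.~J. Alves and L. Grafakos, \emph{Uniform quantitative bounds for the bilinear Hilbert transforms}, arXiv:2612.41709.

\bibitem{BG} D. Bilyk and L. Grafakos, \emph{Distributional estimates for the bilinear Hilbert transform}, J. Geom. Anal. \textbf{16} (2006), 563--584.

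\bibitem{Ch} M.-C. Chang, \emph{A polynomial bound in Freiman's theorem}, Duke Math. J. \textbf{113} (2002), 399--419.

\bibitem{DD} C. Demeter and F. Di Plinio, \emph{Endpoint bounds for the quartile operator}, J. Fourier Anal. Appl. \textbf{19} (2013), 836--856.

\bibitem{DP} F. Di Plinio, \emph{The critical line for modulation invariant bilinear multipliers}, arXiv:2611.02768.

\bibitem{DT} F. Di Plinio and C. Thiele, \emph{Endpoint bounds for the bilinear Hilbert transform}, Trans. Amer. Math. Soc. \textbf{368} (2016), 3931--3972.

\bibitem{Fe} C. Fefferman, \emph{Pointwise convergence of Fourier series}, Ann. of Math. \textbf{98} (1973), 551--571.

\bibitem{Hu} B. Hu, \emph{Weak $L^{2/3}$ bounds for the bilinear Hilbert transform}, arXiv:2611.13598.

\bibitem{IMR} R. Impagliazzo, C. Moore and A. Russell, \emph{An entropic proof of Chang's inequality}, SIAM J. Discrete Math. \textbf{28} (2014), 173--176.

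\bibitem{Lac} M. Lacey, \emph{The bilinear maximal functions map into $L^p$ for $2/3<p\le1$}, Ann. of Math. \textbf{151} (2000), 35--57.

\bibitem{LT1} M. Lacey and C. Thiele, \emph{$L^p$ estimates on the bilinear Hilbert transform for $2<p<\infty$}, Ann. of Math. \textbf{146} (1997), 693--724.

\bibitem{LT2} M. Lacey and C. Thiele, \emph{On Calder\'on's conjecture}, Ann. of Math. \textbf{149} (1999), 475--496.

\bibitem{STW} E.~M. Stein, M.~H. Taibleson and G. Weiss, \emph{Weak type estimates for maximal operators on certain $H^p$ classes}, Rend. Circ. Mat. Palermo (2), Suppl. 1 (1981), 81--97.

\bibitem{Th1} C. Thiele, \emph{The quartile operator and pointwise convergence of Walsh series}, Trans. Amer. Math. Soc. \textbf{352} (2000), 5745--5766.

\bibitem{Th2} C. Thiele, \emph{The maximal quartile operator}, Rev. Mat. Iberoamericana \textbf{17} (2001), 107--135.

\bibitem{FR1} \emph{The bilinear Hilbert transform in the full H\"older range}, preprint, arXiv:2612.20981.

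\bibitem{FR2} \emph{The bilinear Hilbert transform in the full range of exponents}, preprint, arXiv:2612.22828.

\end{thebibliography}
\end{document}
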